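\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newtheorem{thm}[prop]{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[prop]{Definition}
\newtheorem{remark}[prop]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\mE}{\mathcal E}
\newcommand{\mP}{\mathcal P}
\newcommand{\lan}{\langle}
\newcommand{\ran}{\rangle}
\DeclareMathOperator{\ind}{ind}

\begin{document}

\title[Traveling waves by direct minimization]{Subsonic traveling waves for the Gross-Pitaevskii equation by direct minimization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bellazzini and Ruiz proved that, in dimensions 2 and 3, the Gross-Pitaevskii equation has finite energy traveling waves of bounded action and Morse index at most one for almost every subsonic speed. We give a short proof of their theorem with no min-max argument. Taking a transverse variable as time, we obtain half of the wave as a path of least action. The Morse index bound follows from minimality, and the nontriviality from the fact that the path starts where the action of the cross section vanishes.

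In an independent last part we reach every subsonic speed, in both dimensions at once. This gives a short proof of existence results due to Mari\c s in dimension 3 and to Gui, Lai, Qin and Wei in dimension 2.
\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the Gross-Pitaevskii equation
\begin{equation}\label{eq:GP}
i\partial_t\Psi=\Delta\Psi+(1-|\Psi|^2)\Psi\quad\text{in }\R^d\times\R,\qquad d\in\{2,3\},
\end{equation}
a standard model for superfluids and Bose-Einstein condensates. Let $\lan z,w\ran=\mathrm{Re}(z\overline w)$. For states tending to $1$ at infinity, two formally conserved quantities are:
\begin{itemize}
\item \emph{Energy:}
\[ \mE(\psi)=\int\frac12|\nabla\psi|^2+\frac14(1-|\psi|^2)^2, \]
\item \emph{Momentum in the $x_1$ direction:}
\[ \mP(\psi)=\frac12\int\lan i\partial_1\psi,\psi-1\ran=-\int(\mathrm{Re}\,\psi-1)\,\partial_1\mathrm{Im}\,\psi. \]
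\end{itemize}
A traveling wave of speed $c>0$ is a solution $\Psi=\psi(x_1-ct,x_2,\dots,x_d)$. Its profile solves
\begin{equation}\label{eq:TW}
ic\,\partial_1\psi+\Delta\psi+(1-|\psi|^2)\psi=0,
\end{equation}
the Euler-Lagrange equation of the action $I^c=\mE-c\mP$.

Jones, Putterman and Roberts \cite{jr,jpr} predicted that nonconstant finite energy solutions exist exactly for $c\in(0,\sqrt2)$. Supersonic waves were ruled out by Gravejat \cite{g-cmp}. On the existence side, small speeds in the plane were treated in \cite{bs}. Minimization of the energy at fixed momentum \cite{bos,bgs,cm} gives many more waves, but their speed is a Lagrange multiplier and cannot be prescribed. Mari\c s \cite{ma} reached all subsonic speeds for $d\ge3$ by minimizing under a Pohozaev constraint, and his argument was simplified for $d\ge4$ in \cite{bbm}. That method does not apply in the plane, where the constrained infimum is zero.

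The following result of Bellazzini and Ruiz \cite[Theorem 1.1]{br} covers both dimensions. Our main purpose is to give it a simple proof.

\begin{thm}\label{teo:almost}
Let $d\in\{2,3\}$. There is a set $E\subset(0,\sqrt2)$ of full measure such that, for each $c\in E$, equation \eqref{eq:TW} has a nonconstant finite energy solution $\psi_c$ in $\R^d$ with the following properties:
\begin{enumerate}
\item For each $c_0\in(0,\sqrt2)$ there is $\chi(c_0)>0$ such that
\[ 0<I^c(\psi_c)\le\chi(c_0)\quad\text{whenever } c\in E,\ c\ge c_0. \]
\item The Morse index of $\psi_c$ (Definition \ref{def:morse}) is at most $1$.
\end{enumerate}
\end{thm}

The proof in \cite{br} is a mountain pass argument on slabs. It needs a deformation lemma adapted to the monotonicity trick, the second order min-max theory of Fang and Ghoussoub \cite{fg}, a splitting theorem for Palais-Smale sequences, a test function from \cite{ma}, a nonvanishing estimate for solutions and a Liouville theorem in a half-space. To our knowledge it has remained the only proof in the plane. We use none of these tools. Our ingredients are the following:

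\begin{itemize}
\item We work on a cylinder whose cross section is a large torus, as tori were used in \cite{bos,bgs}, and we regard $y=x_d$ as time. Then \eqref{eq:TW} becomes Newton's equation $\psi''=\nabla W(\psi)$, where $W$ is the action of a cross section. We minimize the action among paths that lead from the nontrivial part of $\{W\le0\}$ to the constants of modulus one. A minimizer starts at rest, so it can be reflected. This is the classical construction of a brake orbit, or of Coleman's bounce \cite{co}. For elliptic equations it is the energy constrained method of Alessio and Montecchiari \cite{am1,am2}; see also \cite{fgn,amz}. We have not seen it applied to \eqref{eq:TW}.

\item The starting point of the path is subject to one scalar constraint, and therefore the Morse index is at most one.

\item A starting point with $W\le0$ forces $|\psi|\le c/\sqrt2$ somewhere, whatever the size of the torus. Hence the solutions do not vanish in the limit.

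\item From \cite{br} we keep the idea of bounding the energy by Struwe's monotonicity trick \cite{st} along a subsequence of domains. For a minimization problem this amounts to one comparison and Fatou's lemma.
\end{itemize}

Apart from standard facts on Sobolev spaces and elliptic regularity, the only result we quote is Gravejat's decay estimate \cite{g-decay}. It gives a meaning to $I^c(\psi_c)$ in item (1), and plays no role in the construction of $\psi_c$.

Once Theorem \ref{teo:almost} is known, the exceptional speeds can be removed:

\begin{thm}\label{teo:all}
The conclusions of Theorem \ref{teo:almost} hold with $E=(0,\sqrt2)$.
\end{thm}

This statement is not new either. For $d=3$ the passage to all speeds is \cite[Theorem 1.2]{br}, which recovers the existence result of \cite{ma}. For $d=2$ it was obtained in \cite{br} under an assumption on the vortices, and in general by Gui, Lai, Qin and Wei \cite{glqw}. They bound the energy in terms of the action and the Morse index, and then invoke Theorem \ref{teo:almost}. We follow their strategy, but we replace their cell-by-cell analysis of the one-dimensional slices by the single integral inequality \eqref{eq:key}, which holds in both dimensions.

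Section 2 collects preliminary facts. In Section 3 we set up the minimization problem and show that minimizers give solutions of Morse index at most one. Minimizers with bounded energy are found in Section 4, and Section 5 completes the proof of Theorem \ref{teo:almost}. Section 6 and the Appendix serve only for Theorem \ref{teo:all}.

\section{Preliminaries}

{\bf Notation:} All function spaces consist of complex valued functions, unless stated otherwise, and are regarded as real vector spaces. We write $\beta$ for a real smooth cut-off function with compact support and equal to $1$ near the origin, and $\beta_R=\beta(\cdot/R)$.

\begin{lem}\label{lem:reg}
Solutions of \eqref{eq:TW} in $H^1_{loc}$ are smooth, and bounded entire solutions have bounded derivatives. Let $\psi_n$ be entire solutions with speeds $c_n\to c$. Assume that on each ball either their energies or their moduli are uniformly bounded. Then a subsequence converges in $C^k_{loc}$, for all $k$, to a solution with speed $c$.
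\end{lem}

\begin{proof}
Either assumption gives local $H^1$ bounds (in the second case, test the equation with a cut-off of $\psi_n$). Since $H^1_{loc}\subset L^6_{loc}$, the equation gives local $H^2$ bounds, hence local $L^\infty$ bounds. Interior elliptic estimates do the rest.
\end{proof}

\begin{lem}[Gravejat \cite{g-decay}]\label{lem:decay}
Let $0<c<\sqrt2$ and let $\psi$ be a finite energy solution of \eqref{eq:TW} in $\R^d$. After multiplying $\psi$ by a constant of modulus one, we have for some $K>0$
\[ |\psi(x)-1|\le K(1+|x|)^{1-d},\qquad |\nabla\psi(x)|\le K(1+|x|)^{-d}. \]
\end{lem}

The momentum and the action of such a solution always refer to this normalization. We recall the Pohozaev identities, see \cite{g-cmp}.

\begin{lem}\label{lem:poho}
For $\psi$ as in Lemma \ref{lem:decay},
\[ I^c(\psi)=\int_{\R^d}|\partial_j\psi|^2\quad(2\le j\le d),\qquad \mE(\psi)=\int_{\R^d}|\partial_1\psi|^2. \]
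\end{lem}

\begin{proof}
Let $\ell=\frac12|\nabla\psi|^2+\frac14(1-|\psi|^2)^2-\frac c2\lan i\partial_1\psi,\psi-1\ran$. By \eqref{eq:TW},
\[ \partial_j\ell=\mathrm{div}\lan\nabla\psi,\partial_j\psi\ran-\frac c2\,\partial_1\lan i\partial_j\psi,\psi-1\ran,\qquad 1\le j\le d. \]
The three quantities being differentiated are integrable by Lemma \ref{lem:decay}. Multiply by $x_j\beta_R$, integrate by parts and let $R\to\infty$.
\end{proof}

\begin{definition}\label{def:morse}
The second variation of the action at a solution $\psi$ is
\[ Q_\psi(\phi)=\int|\nabla\phi|^2-c\lan\phi,i\partial_1\phi\ran-(1-|\psi|^2)|\phi|^2+2\lan\phi,\psi\ran^2. \]
The Morse index $\ind(\psi)$ is the supremum of the dimensions of the subspaces of $C_0^\infty$ on which $Q_\psi$ is negative definite.
\end{definition}

\begin{remark}\label{rem:morse}
Suppose that $\psi_n\to\psi$ locally uniformly and that the speeds converge. If $Q_\psi$ is negative definite on a finite dimensional space $Y\subset C_0^\infty(\R^d)$, then so is $Q_{\psi_n}$ for large $n$.
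\end{remark}

\section{The variational approach on cylinders}

Fix $L>0$ and $c\in(0,\sqrt2)$. Let
\[ \T=(\R/L\Z)^{d-1},\qquad \Omega_L=\T\times\R, \]
and write $x=(x',y)\in\Omega_L$. The norm and the real scalar product of $H=L^2(\T)$ are denoted by $\|\cdot\|$ and $(\cdot,\cdot)$. For $u\in H^1(\T)$ we set
\[ e(u)=\int_\T\frac12|\nabla u|^2+\frac14(1-|u|^2)^2,\qquad W_c(u)=e(u)-\frac c2(i\partial_1u,u), \]
and we put $e=W_c=+\infty$ on the rest of $H$. Let $S\subset H$ be the circle of constants of modulus one, and let
\[ Z_c=\{u\in H:\ W_c(u)\le0\}\setminus S. \]
Since $W_c=0$ on $S$, we have $W_c\ge0$ outside $Z_c$.

\begin{lem}\label{lem:W}
The functionals $W_c$ and $e$ are lower semicontinuous on $H$ and have compact sublevel sets. Moreover, $W_c+\|\cdot\|^2$ is convex and $Z_c$ is compact.
\end{lem}

\begin{proof}
We have
\[ W_c(u)+\|u\|^2=\Big[\frac12\|u\|_{H^1}^2-\frac c2(i\partial_1u,u)\Big]+\frac14\int_\T(1+|u|^4), \]
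and the quadratic form in brackets is at least $\frac18\|u\|_{H^1}^2$. This gives the convexity, and also $W_c(u)\ge\frac18\|u\|^2_{H^1}-\frac34|\T|$. Lower semicontinuity and compactness of the sublevel sets follow from Rellich's theorem. The same applies to $e=W_0$.

It remains to show that $W_c(u)>0$ if $u\in H^1(\T)\setminus S$ is close to $S$ in $H$. After a rotation, the point of $S$ nearest to $u$ is $1$. Then $u=1+z$, where $z=f+ig$, $f$ and $g$ are real, $\int_\T g=0$ and $\|z\|$ is small. Since $c^2<2$, the Poincar\'e and Sobolev inequalities give constants $\kappa,C>0$, depending on $c$ and $L$, such that
\begin{align*}
W_c(u)&=\int_\T\frac12|\nabla z|^2+cf\partial_1g+\Big(f+\frac{|z|^2}2\Big)^2\\
&\ge\kappa\|z\|_{H^1}^2-\|z\|\,\|z\|_{L^4}^2\ge(\kappa-C\|z\|)\|z\|_{H^1}^2>0.\qedhere
\end{align*}
\end{proof}

By a \emph{path} we mean a function $\psi\in H^1_{loc}(\T\times[0,\infty))$ of finite energy,
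\[ \mE_+(\psi)=\int_0^\infty\frac12\|\psi'(y)\|^2+e(\psi(y))\,dy<\infty. \]
Here $\psi(y)=\psi(\cdot,y)$ and $\psi'=\partial_y\psi$. A path is a uniformly continuous curve in $H$. Let $\Gamma_c$ be the set of paths with $\psi(0)\in Z_c$. With $W_c^+=\max\{W_c,0\}$, we define
\[ J_c(\psi)=\int_0^\infty\frac12\|\psi'\|^2+W_c^+(\psi)\,dy,\qquad m_L(c)=\inf_{\Gamma_c}J_c,\qquad\sigma_L(c)=\frac{m_L(c)}c. \]

We call $\psi\in\Gamma_c$ \emph{reduced} if $\psi(y)\notin Z_c$ for all $y>0$. Along a reduced path $W_c^+=W_c$ for $y>0$, so $J_c$ is the true action.

Every $\psi\in\Gamma_c$ visits $Z_c$ for a last time $\tau$. Indeed, by Lemma \ref{lem:W}, $e$ is bounded below by a positive constant near $Z_c$. By uniform continuity, each visit therefore costs a fixed amount of energy in the next unit of time, and the closed set of visiting times is bounded. We call $\psi(\tau+\cdot)$ the \emph{tail} of $\psi$. It is reduced, and passing to the tail increases neither $J_c$ nor $\mE_+$.

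\begin{prop}\label{prop:level}
For each $c_0\in(0,\sqrt2)$ there are $L_0$ and $\chi(c_0)>0$ such that, if $L\ge L_0$, then $\sigma_L$ is nonincreasing and $2m_L\le\chi(c_0)$ on $[c_0,\sqrt2)$.
\end{prop}

\begin{proof}
The quotient $W_c(u)/c$ is nonincreasing in $c$. Hence $\Gamma_b\subset\Gamma_c$ and $J_c/c\le J_b/b$ for $b<c$, so $\sigma_L$ is nonincreasing. It is then enough to bound $m_L(c_0)$.

Fix $\lambda>2\pi/c_0$. Let $w(s)=e^{-2\pi is/\lambda}$ for $s\in[0,\lambda]$ and $w(s)=1$ otherwise. If $d=2$, take $u=w$, for which
\[ W_{c_0}(u)=2\pi^2/\lambda-\pi c_0<0. \]
If $d=3$, take $u=1+(w(x_1)-1)h(x_2)$ with $h(s)=(1-\mathrm{dist}(s,[0,R]))^+$. Then $W_{c_0}(u)=R(2\pi^2/\lambda-\pi c_0)+O(1)$ is negative for some large $R$, which we fix. In both cases $u-1$ has compact support, so $u$ defines an element of $Z_{c_0}$ for all large $L$. The path $1+(1-y)^+(u-1)$ belongs to $\Gamma_{c_0}$, and its value of $J_{c_0}$ does not depend on $L$.
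\end{proof}

The existence of minimizers is postponed to the next section. Here we show what they provide.

\begin{prop}\label{prop:sol}
Let $\psi\in\Gamma_c$ be a reduced path with $J_c(\psi)=m_L(c)$, and extend it evenly in $y$. Then $\psi$ is a smooth solution of \eqref{eq:TW} in $\Omega_L$, and:
\begin{enumerate}
\item[a)] $\int_{\Omega_L}|\partial_y\psi|^2=2m_L(c)$;
\item[b)] $Q_\psi\ge0$ on a hyperplane of $C_0^\infty(\Omega_L)$.
\end{enumerate}
\end{prop}

\begin{proof}
We drop the subscripts $c$ and $L$.

\medskip
{\bf Step 1:} The equation for $y>0$.

Let $\phi\in C_0^\infty(\T\times(0,\infty))$. Since $Z$ is closed, $\psi+t\phi$ is reduced for small $|t|$. Thus the first variation of the action vanishes, and $\psi$ is a smooth solution of \eqref{eq:TW} for $y>0$. In other words,
\[ \psi''=\nabla W(\psi),\qquad\text{where }\ \nabla W(u)=-\Delta_{x'}u-ic\,\partial_1u-(1-|u|^2)u. \]
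Now run through the arc $\psi|_{[0,\delta]}$ in time $t\delta$ instead of $\delta$. This divides the kinetic part of its action by $t$ and multiplies the potential part by $t$. As $t=1$ is optimal,
\[ F(\delta):=\int_0^\delta\frac12\|\psi'\|^2\,dy=\int_0^\delta W(\psi)\,dy\qquad\text{for all }\delta>0. \]
Letting $\delta\to\infty$ we get a). Differentiating, we get
\begin{equation}\label{eq:equi}
F'(y)=\frac12\|\psi'(y)\|^2=W(\psi(y)).
\end{equation}

\medskip
{\bf Step 2:} The path starts at rest.

Let $0<\delta\le1$ and $D=\|\psi(\delta)-\psi(0)\|$, so that $D^2\le2\delta F(\delta)$. Since $W+\|\cdot\|^2$ is convex and $W(\psi(0))\le0$,
\[ W^+\big((1-s)\psi(0)+s\psi(\delta)\big)\le sF'(\delta)+s(1-s)D^2,\qquad 0\le s\le1. \]
Replace $\psi|_{[0,\delta]}$ by the straight segment with the same endpoints. Minimality gives
\[ 2F(\delta)\le\frac{D^2}{2\delta}+\frac{\delta F'(\delta)}2+\frac{\delta D^2}6\le\frac43F(\delta)+\frac{\delta F'(\delta)}2. \]
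Hence $\delta^{-4/3}F(\delta)$ is nondecreasing on $(0,1]$, and $F(\delta)=o(\delta)$ as $\delta\to0$.

Given $\phi\in C_0^\infty(\Omega_L)$, test the equation in $\{y>0\}$ with $\min\{y/\delta,1\}\phi$. The term produced by the cut-off is
\[ \frac1\delta\int_0^\delta(\psi',\phi)\,dy=O\big(\sqrt{F(\delta)/\delta}\big)\to0. \]
So the first variation of the action on $\{y>0\}$ vanishes in every direction $\phi\in C_0^\infty(\Omega_L)$. The even extension is therefore a weak solution in $\Omega_L$, and it is smooth. In particular $\psi'(0)=0$, and $W(\psi(0))=0$ by \eqref{eq:equi}.

\medskip
{\bf Step 3:} The acceleration $\zeta:=\psi''(0)=\nabla W(\psi(0))$ is not zero.

This is unique continuation; we include the log-convexity argument (cf.\ \cite{an}). Suppose $\zeta=0$. Set $v=\psi-\psi(0)$ and $N(y)=\|v(y)\|^2$, which is positive for $y>0$ because $\psi$ is reduced. The trapezoidal rule is exact for the quadratic part of $W$, and $\psi$ is bounded for $0\le y\le1$. On that interval we thus have
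\[ W(\psi)-W(\psi(0))=\frac12\big(\nabla W(\psi)+\zeta,v\big)+O(N). \]
By \eqref{eq:equi} this reads $(\psi'',v)=\|\psi'\|^2+O(N)$. Therefore
\[ N''=4\|\psi'\|^2+O(N)\ge(N')^2/N-CN, \]
that is, $(\log N)''\ge-C$ on $(0,1]$. Then $\log N$ is bounded below on $(0,1]$, which contradicts $N(0)=0$.

\medskip
{\bf Step 4:} Proof of b).

Let $\phi\in C_0^\infty(\Omega_L)$ satisfy $(\phi(0),\zeta)=0$. By symmetry it suffices to prove that $Q^+(\phi)\ge0$, where $Q^+$ is the part of the integral $Q_\psi$ over $\{y>0\}$. Put
\[ \psi_t=\psi+t\phi-Kt^2\beta(y)\zeta,\qquad w(y,t)=W(\psi_t(y)). \]
The function $w$ is smooth, and $w(0,t)=(C_\phi-K\|\zeta\|^2)t^2+O(|t|^3)$ with $C_\phi$ independent of $K$. We fix $K$ so large that $\psi_t(0)\in Z$ for small $|t|$.

By \eqref{eq:equi} and Step 3, there are $\kappa,\delta>0$ with $w(y,0)\ge\kappa y^2$ on $[0,\delta]$. On this interval,
\[ w(y,t)=w(y,0)+w(0,t)+O(|t|y)\ge\kappa y^2-Ct^2-C|t|y. \]
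For $y\ge\delta$ and small $|t|$ we have $\psi_t(y)\notin Z$, as in Step 1, and so $w(y,t)\ge0$. Thus the negative part of $w(\cdot,t)$ is $O(t^2)$ and is supported in an interval of length $O(|t|)$. It follows that $J(\psi_t)$ differs from the true action of $\psi_t$ on $\{y>0\}$ by $O(|t|^3)$. The first variation vanishes by Step 2, so
\[ m\le J(\psi_t)=m+\frac{t^2}2Q^+(\phi)+O(|t|^3). \]
Hence $Q^+(\phi)\ge0$.
\end{proof}

\section{Minimizers with uniformly bounded energy}

The goal of this section is the following result.

\begin{prop}\label{prop:bounded}
There is a set $E\subset(0,\sqrt2)$ of full measure with this property: for each $c\in E$ there are $L_n\to\infty$ and reduced minimizers $\psi_n$ for $m_{L_n}(c)$ such that $\sup_n\mE_+(\psi_n)<\infty$.
\end{prop}

We first treat a fixed cylinder.

\begin{lem}\label{lem:mono}
If $\sigma_L$ is finite near $c$ and differentiable at $c$, then $m_L(c)$ is attained by a reduced path $\psi$ with $\mE_+(\psi)\le c^2|\sigma_L'(c)|$.
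\end{lem}

\begin{proof}
For $b<c$ close to $c$, choose a path in $\Gamma_b$ with $J_b/b\le\sigma_L(b)+(c-b)^2$. It belongs to $\Gamma_c$; let $\psi_b$ be its tail for the speed $c$. Along $\psi_b$ we have $W_b/b\ge W_c/c\ge0$ for $y>0$, so no positive parts need to be taken. Therefore
\[ \frac{J_c(\psi_b)}c+\Big(\frac1b-\frac1c\Big)\mE_+(\psi_b)=\frac{J_b(\psi_b)}b\le\sigma_L(b)+(c-b)^2. \]
Since $J_c(\psi_b)/c\ge\sigma_L(c)$, we obtain as $b\uparrow c$
\[ J_c(\psi_b)\to m_L(c),\qquad\limsup\mE_+(\psi_b)\le c^2|\sigma_L'(c)|. \]
Along a subsequence, $\psi_b$ converges to some $\psi$ weakly in $H^1(\T\times(0,R))$ for every $R$. By compactness of the trace, $\psi_b(y)\to\psi(y)$ in $H$ for every $y\ge0$. Lemma \ref{lem:W} and Fatou's lemma give $\psi(0)\in Z_c$, $\mE_+(\psi)\le c^2|\sigma_L'(c)|$ and $J_c(\psi)\le m_L(c)$. The tail of $\psi$ is the required path.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:bounded}]
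We let $L$ run over the integers. Let $E$ be the set of speeds $c$ such that, for all large $L$, $\sigma_L$ is finite near $c$ and differentiable at $c$, and such that $\liminf_L|\sigma_L'(c)|<\infty$. For any $c_0\in(0,\sqrt2)$, Proposition \ref{prop:level} and Fatou's lemma yield
\[ \int_{c_0}^{\sqrt2}\liminf_{L\to\infty}|\sigma_L'(c)|\,dc\le\liminf_{L\to\infty}\sigma_L(c_0)\le\frac{\chi(c_0)}{2c_0}. \]
So $E$ has full measure, and Lemma \ref{lem:mono} concludes the proof.
\end{proof}

\section{Proof of Theorem \ref{teo:almost}}

Before letting $L\to\infty$ we exclude vanishing. The quadratic form below is the one in \cite[Lemma 2.3]{bgs}.

\begin{lem}\label{lem:nonvan}
The solution $\psi$ of Proposition \ref{prop:sol} satisfies $|\psi|\le c/\sqrt2$ at some point of $\Omega_L$.
\end{lem}

\begin{proof}
Suppose that $\rho=|\psi|>c/\sqrt2$ everywhere. Regarding $\psi$ as a periodic function on $\R^d$, we write $\psi=\rho e^{i\theta}$. The increment of $\theta$ over a period in $x_1$ is a constant multiple of $2\pi$, so $\int_\T\partial_1\theta\,dx'$ does not depend on $y$. This integral must be zero, because $\partial_1\theta\in L^2(\Omega_L)$. Since $\lan i\partial_1\psi,\psi\ran=-\rho^2\partial_1\theta$, we find at $y=0$
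\[ 0\ge W_c(\psi(0))\ge\int_\T\frac{\rho^2}2|\nabla_{x'}\theta|^2-\frac c2(1-\rho^2)\partial_1\theta+\frac14(1-\rho^2)^2. \]
As $2\rho^2>c^2$, the integrand is a positive definite quadratic form in $(\nabla_{x'}\theta,1-\rho^2)$. Hence $\psi(0)\in S$, which contradicts $\psi(0)\in Z_c$.
\end{proof}

\subsection{Conclusion of the proof of Theorem \ref{teo:almost}}

Let $c\in E$, and take $L_n$ and $\psi_n$ from Proposition \ref{prop:bounded}. By Proposition \ref{prop:sol}, the even extensions are solutions in $\Omega_{L_n}$ with uniformly bounded energy. We regard them as periodic solutions in $\R^d$ and, using Lemma \ref{lem:nonvan}, we translate them so that $|\psi_n|\le c/\sqrt2$ at the origin.

Any given ball of $\R^d$ embeds in $\Omega_{L_n}$ for large $n$. By Lemma \ref{lem:reg}, a subsequence converges in $C^k_{loc}$ to an entire solution $\psi_c$, whose energy is finite by Fatou's lemma. At the origin of $\R^d$ we have
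\begin{equation}\label{eq:origin}
|\psi_c(0)|\le c/\sqrt2<1.
\end{equation}
So the energy of $\psi_c$ is finite and positive. In particular $\partial_d\psi_c\not\equiv0$, and $\psi_c$ is not constant. For any $c_0\in(0,c]$, Lemma \ref{lem:poho}, Proposition \ref{prop:sol} a) and Proposition \ref{prop:level} give
\[ 0<I^c(\psi_c)=\int_{\R^d}|\partial_d\psi_c|^2\le\liminf_{n\to\infty}2m_{L_n}(c)\le\chi(c_0). \]

Finally, suppose that $Q_{\psi_c}$ is negative definite on a two-dimensional space $Y\subset C_0^\infty(\R^d)$. For large $n$, the space $Y$ embeds in $C_0^\infty(\Omega_{L_n})$, and $Q_{\psi_n}$ is negative definite on it by Remark \ref{rem:morse}. But $Y$ meets every hyperplane nontrivially, which contradicts Proposition \ref{prop:sol} b). Hence $\ind(\psi_c)\le1$. \qed

\section{Proof of Theorem \ref{teo:all}}

We need the following energy bound. For $d=2$ it is a qualitative form of \cite[Theorem 1.1]{glqw}. The idea of extracting a one-dimensional limit and contradicting the Morse index bound goes back to \cite[Section 7]{br}.

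\begin{prop}\label{prop:energy}
Let $\psi_n$ be finite energy solutions of \eqref{eq:TW} in $\R^d$ with speeds $c_n\to c\in(0,\sqrt2)$. If $I^{c_n}(\psi_n)$ and $\ind(\psi_n)$ are bounded, then so is $\mE(\psi_n)$.
\end{prop}

\begin{proof}
{\bf Step 1:} Estimates for a single solution $\psi$ of speed $c$.

Put $\eta=1-|\psi|^2$ and $I=I^c(\psi)$. The function $\Phi=e^{icx_1/2}\psi$ solves
\begin{equation}\label{eq:GL}
\Delta\Phi+(a-|\Phi|^2)\Phi=0,\qquad a=1+c^2/4.
\end{equation}
Thus $\Delta|\Phi|^2\ge2(|\Phi|^2-a)|\Phi|^2$. As $|\Phi|\to1$ at infinity, the maximum principle gives the known bound $|\psi|^2\le a$ (see \cite{fa}).

By Lemma \ref{lem:poho}, $\int|\nabla\psi|^2=\mE(\psi)+(d-1)I$. Together with the definition of $\mE$, this gives
\begin{equation}\label{eq:Eeta}
\mE(\psi)=(d-1)I+\frac12\int\eta^2,\qquad\int|\nabla\psi|^2=2(d-1)I+\frac12\int\eta^2.
\end{equation}
Now take the scalar product of \eqref{eq:TW} with $\beta_R\eta\psi$, integrate and let $R\to\infty$:
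\[ \int(1-\eta)\eta^2+\frac12|\nabla\eta|^2=\int\eta|\nabla\psi|^2-c\eta\lan i\partial_1\psi,\psi\ran\le\int|\nabla\psi|^2+\frac{c^2}4\eta^2. \]
In the inequality we used $c|\eta||\psi||\partial_1\psi|\le|\psi|^2|\nabla\psi|^2+c^2\eta^2/4$. By \eqref{eq:Eeta} we arrive at
\begin{equation}\label{eq:key}
\frac{2-c^2}4\int\eta^2\le2(d-1)I+\int\eta^3.
\end{equation}
Let $A=\{\eta>(2-c^2)/5\}$. Since $\eta\le1$, we deduce that
\[ \frac{2-c^2}{20}\int\eta^2\le2(d-1)I+|A|. \]
In view of \eqref{eq:Eeta}, it suffices to bound the measure of the sets $A_n$ associated with $\psi_n$.

\medskip
{\bf Step 2:} The measure of $A_n$ is bounded.

Otherwise, after passing to a subsequence, we find $n$ disjoint balls of radius $n$ with centers in $A_n$. At most $\ind(\psi_n)$ of them support a test function on which $Q_{\psi_n}$ is negative. By Lemma \ref{lem:poho}, one of the remaining balls, $B_n$, satisfies
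\[ \sum_{j=2}^d\int_{B_n}|\partial_j\psi_n|^2\le\frac{(d-1)I^{c_n}(\psi_n)}{n-\ind(\psi_n)}\to0. \]
Move the center of $B_n$ to the origin. By Lemma \ref{lem:reg} and Remark \ref{rem:morse}, a subsequence converges to a bounded solution $\psi$ which depends only on $x_1$, has Morse index zero and satisfies $1-|\psi(0)|^2\ge(2-c^2)/5$. This contradicts Proposition \ref{prop:1D} below.
\end{proof}

\subsection{Conclusion of the proof of Theorem \ref{teo:all}}

Given $c\in(0,\sqrt2)\setminus E$, choose $c_n\in E$ with $c_n\downarrow c$. By Proposition \ref{prop:energy}, the solutions $\psi_{c_n}$ of Section 5 have bounded energy. A subsequence converges in $C^k_{loc}$ to a finite energy solution $\psi_c$ of speed $c$, which satisfies \eqref{eq:origin}. As in Section 5, Lemma \ref{lem:poho} and Fatou's lemma give $0<I^c(\psi_c)\le\chi(c_0)$ for all $c_0\in(0,c]$, and Remark \ref{rem:morse} gives $\ind(\psi_c)\le1$. \qed

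\section{Appendix: stable one-dimensional solutions}

The next statement follows from the classification in \cite[Proposition 2.2]{glqw}. The case of constant modulus is due to Ortega \cite[Appendix]{br}. We give a short proof which avoids the phase plane analysis; formula \eqref{eq:square} also appears in \cite{glqw}.

\begin{prop}\label{prop:1D}
Let $\psi$ be a bounded solution of \eqref{eq:TW} in $\R^d$ which depends only on $x_1$ and has Morse index zero. Then $1-|\psi|^2\le(2-c^2)/6$ everywhere.
\end{prop}

\begin{proof}
Replacing $\psi$ by a limit of translates, we may assume that $\rho=|\psi|$ attains its infimum at $x_1=0$. Let $\Phi$ and $a$ be as in \eqref{eq:GL}. We test $Q_\psi$ with $e^{-icx_1/2}\xi(x_1)\beta_R(x_2,\dots,x_d)$, divide by $R^{d-1}$ and let $R\to\infty$. This gives
\[ q(\xi):=\int_\R|\xi'|^2-(a-\rho^2)|\xi|^2+2\lan\xi,\Phi\ran^2\ge0\qquad\text{for all }\xi\in C_0^\infty(\R). \]

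\medskip
{\bf Claim:} Let $V$ be real, bounded and continuous, and assume that $B(f)=\int_\R(f')^2+Vf^2\ge0$ for all real $f\in C_0^\infty(\R)$. If $w$ is a bounded real solution of $w''=Vw$ with $w(0)=0$, then $w\equiv0$.

\medskip
Indeed, $B\ge0$ on $H^1(\R,\R)$ by density, and $f_R=w\beta_R\mathbf 1_{(0,\infty)}$ satisfies $B(f_R)=\int_0^\infty w^2(\beta_R')^2\to0$. For large $R$, the associated bilinear form takes the value $-w'(0)$ on the pair $(f_R,\beta)$. The Cauchy-Schwarz inequality forces $w'(0)=0$, and the claim follows.

Suppose first that $\rho(0)=0$. After a rotation $\Phi'(0)$ is real, and then so is $\Phi$. Taking $\xi=if$, we see that the claim applies to $V=\rho^2-a$ and $w=\Phi$. Hence $\Phi\equiv0$ and $V\equiv-a$, which is incompatible with $B\ge0$.

Therefore $\rho\ge\rho(0)>0$, and we can write $\Phi=\rho e^{i\theta}$. The equation says that $\rho^2\theta'$ is constant and that $\rho''=\rho(\theta')^2-(a-\rho^2)\rho$. Differentiating, we see that $w=\rho'$ solves $w''=Vw$ with
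\[ V=3\rho^2-a-3(\theta')^2. \]
For real $f,g\in C_0^\infty(\R)$, the same two equations and an integration by parts give
\begin{equation}\label{eq:square}
q\big((f+i\rho g)e^{i\theta}\big)=\int_\R(f')^2+Vf^2+(\rho g'+2\theta'f)^2.
\end{equation}
Given $f$, take $g=G\beta_R$, where $G$ is a primitive of $-2\theta'f/\rho$. Since $G$ is bounded, the last term contributes $O(1/R)$. So the claim applies again and, as $\rho'(0)=0$, it shows that $\rho$ is constant. Then $(\theta')^2=a-\rho^2$, and $V=6\rho^2-4a$ is a constant, which must be nonnegative. Thus $1-\rho^2\le1-2a/3=(2-c^2)/6$.
\end{proof}

\end{document}
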